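\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\gr}{gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defi*}{Definition}

\title[On counting in separated families]{On counting in separated families of Anosov representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of a theorem of Lejtreger and Lema: for a diverging sequence of strongly separated representations, the critical exponent is asymptotic to the growth rate of a finite weighted graph. The argument compares the Cartan projection of each group element with the weight of the path that spells it, and then counts. The same comparison gives their bounds on the Thurston asymmetric metric, with no symmetry assumption on the set of roots.
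\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Lejtreger--Lema \cite{LL}, which describes the critical exponent along diverging sequences of \emph{strongly separated} representations of a hyperbolic group into a semisimple Lie group.

Asymptotics of this kind go back to a family of Fuchsian groups studied by McMullen \cite{McM}. In rank one they were extended by Dang--Mehmeti \cite{DM}, using Berkovich spaces, and by Courtois--Guilloux \cite{CG}, using the infinite dimensional hyperbolic space. The theorem of \cite{LL} holds in any rank. Its original proof, the only one we know of, applies thermodynamic formalism to a potential built from the limit map. We show that one can count group elements directly.

\subsection{The setup}

Let $\Gamma$ be a non-elementary hyperbolic group with a finite symmetric generating set $S$, word length $|\cdot|$ and stable length $|\gamma|_\infty=\lim_k|\gamma^k|/k$. (For elementary groups the exponents below vanish, and their ratio has no meaning.) Let $G$ be a real algebraic semisimple Lie group without compact factors, with Cartan projection $\kappa:G\to\mathfrak a^+$ and Jordan projection $\lambda(g)=\lim_k\kappa(g^k)/k$. We fix a non-empty set $\Theta$ of simple roots and a functional $\varphi\in\mathfrak a_\Theta^*$, that is, a linear combination of the fundamental weights of the roots in $\Theta$.

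The \emph{growth rate} of a real function $f$ on a countable set $X$ is
$$\gr(X,f)=\limsup_{t\to\infty}\frac1t\log\#\{x\in X: f(x)\le t\}.$$
For a representation $\rho:\Gamma\to G$ we write
$$F_\rho(\gamma)=\varphi(\kappa(\rho(\gamma))),\qquad L_\rho(\gamma)=\varphi(\lambda(\rho(\gamma))),\qquad h_\rho(\varphi)=\gr(\Gamma,F_\rho).$$
The number $h_\rho(\varphi)$ is the \emph{critical exponent}, as in \cite[Definition 3.8]{LL}. It can also be defined by counting conjugacy classes according to $L_\rho$ (see \cite{GMT}). Our results hold for both definitions, by Appendix \ref{app:classes}.

The \emph{Thurston asymmetric metric} of Carvajales--Dai--Pozzetti--Wienhard \cite{CDPW} is defined on $\Theta$-Anosov representations on whose limit cone $\varphi$ is positive. These have $0<h_\rho(\varphi)<\infty$, and one sets
$$d^\varphi_{Th}(\rho,\rho')=\log\sup_\gamma\frac{h_{\rho'}(\varphi)L_{\rho'}(\gamma)}{h_\rho(\varphi)L_\rho(\gamma)},$$
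where $\gamma$ ranges over the elements of infinite order.

We also fix a \emph{strong Markov structure} $\cG$. This is a finite directed graph with edges labeled in $S$, whose paths from a base vertex spell each element of $\Gamma$ exactly once, by a geodesic word. Roughly speaking, $\rho$ is \emph{$\varepsilon$-strongly separated} if the generators play ping-pong on the flag manifold along the edges of $\cG$, with a margin of $\varepsilon$. The precise statements are Definitions \ref{def:markov} and \ref{def:strong}.

\subsection{Main results}

Give each letter $g\in S$ the weight $\ell_\rho(g)=\varphi(\kappa(\rho(g)))$, and each word the sum of the weights of its letters. Let $\ell_\rho^{\min}$ and $\ell_\rho^{\max}$ be the smallest and largest weights of a letter. Let $W_k$ be the set of words of length $k$ that occur along bi-infinite paths of $\cG$.

\begin{defi*}[\cite{LL}]
If $\ell_\rho^{\min}>0$, the \emph{approximating Cartan exponent} $h^\kappa_\rho(\varphi)$ is the unique zero of
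$$P(s)=\lim_{k\to\infty}\frac1k\log\sum_{w\in W_k}e^{-s\ell_\rho(w)}.$$
\end{defi*}

This is the pressure used in \cite{LL}, written out for a potential that depends on a single letter. The limit exists by submultiplicativity. We prove the following.

\begin{thm}[Lejtreger--Lema {\cite[Theorem 4.7]{LL}}]
\label{thm:main}
For each $n\ge0$, let $\rho_n:\Gamma\to G$ be $\varepsilon_n$-strongly separated with respect to $\Theta$ and $\cG$. If $\ell^{\min}_{\rho_n}/(-\log\sin\varepsilon_n)\to\infty$, then
$$\lim_{n\to\infty}\frac{h_{\rho_n}(\varphi)}{h^\kappa_{\rho_n}(\varphi)}=1.$$
Moreover, whenever the distances involved are defined:
\begin{enumerate}
\item if $\liminf_n h^\kappa_{\rho_n}(\varphi)\,\ell^{\min}_{\rho_n}>0$, then $\sup_n d^\varphi_{Th}(\rho_n,\rho_0)<\infty$;
\item if $\limsup_n h^\kappa_{\rho_n}(\varphi)\,\ell^{\max}_{\rho_n}<\infty$, then $\sup_n d^\varphi_{Th}(\rho_0,\rho_n)<\infty$.
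\end{enumerate}
Both conditions hold if $\ell^{\max}_{\rho_n}/\ell^{\min}_{\rho_n}$ is bounded.
\end{thm}

Taking $\varepsilon_n$ constant gives Theorems 1.1 and 1.2 of \cite{LL}. There, the statements on $d^\varphi_{Th}$ also assume that $\Theta$ is invariant under the opposition involution, which we will not need.

The proof rests on two observations. First, $h^\kappa_\rho(\varphi)$ is the growth rate of $\Gamma$ when each element is given the weight of the word that spells it. Second, this weight equals $F_\rho$ up to a small relative error, as one sees by following a single, arbitrary flag along the word.

For comparison, the proof in \cite{LL} first codes the limit map, using the dominated splittings of Bochi--Potrie--Sambarino \cite{BPS}. It then builds a H\"older potential from the Iwasawa cocycle, proves that the pressure of this potential detects $h_\rho(\varphi)$, and compares it with a locally constant one. The resulting length estimates apply to closed paths of $\cG$, so the bounds on $d^\varphi_{Th}$ also require a theorem of Cantrell representing conjugacy classes by closed paths \cite[Proposition 3.3]{LL}. None of these steps is used here.

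Two ingredients come from earlier work. The inequality in Lemma \ref{lem:stretch} is \cite[Corollary 2.7]{LL}; we reprove it, with one test vector in place of a fixed point argument. The idea of multiplying such inequalities along a word is Benoist's, who used it to estimate Cartan and Jordan projections in Schottky groups \cite[\S7.3]{Ben} (see also \cite[\S2]{BS}). What we add is the remark that this idea, applied to all the paths of $\cG$, already gives the whole theorem.

\subsection{Organization of the paper}

Section \ref{sec:linear} contains the linear algebra, and Section \ref{sec:markov} identifies $h^\kappa_\rho(\varphi)$ with a growth rate. Section \ref{sec:proof} combines the two to prove Theorem \ref{thm:main}. Appendix \ref{app:classes}, which is not used in that proof, treats the exponent defined by conjugacy classes.

\section{Proximal maps and flag manifolds}
\label{sec:linear}

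In this section we show that a separated linear map stretches most vectors by nearly its norm, and we recall how norms compute the Cartan projection.

\subsection{Separated linear maps}

Let $V$ be a Euclidean space, and let $d$ be the angle metric on $\PP(V)$. A map $T\in GL(V)$ is \emph{proximal} if it has a single eigenvalue of largest modulus, counted with multiplicity. We write $T_+$ for the corresponding eigenline and $T_-$ for the invariant complementary hyperplane, and set
$$\cU^-(T,\varepsilon)=\{x\in\PP(V): d(x,T_-)\ge\varepsilon\}.$$

\begin{defi}[\cite{LL}]
A proximal map $T$ is \emph{$\varepsilon$-separated} if $d(T_+,T_-)>2\varepsilon$ and $T$ sends $\cU^-(T,\varepsilon)$ into the open $\varepsilon$-ball around $T_+$.
\end{defi}

This forces $\varepsilon<\pi/4$. By the triangle inequality, it also implies that $T$ sends $\cU^-(T,\varepsilon)$ into itself.

\begin{lemma}
\label{lem:stretch}
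If $T$ is $\varepsilon$-separated and $[x]\in\cU^-(T,\varepsilon)$, then
$$\norm{Tx}\ge\sin^2(\varepsilon)\norm{T}\norm{x}.$$
\end{lemma}

\begin{proof}
Let $u$ be a unit normal to $T_-$, so that $[y]\in\cU^-(T,\varepsilon)$ if and only if $|\langle y,u\rangle|\ge\sin(\varepsilon)\norm y$. As $T_-$ is invariant, there is $\mu>0$ with $|\langle Ty,u\rangle|=\mu|\langle y,u\rangle|$ for all $y\in V$.

Choose a unit vector $w$ with $T^*Tw=\norm T^2w$ and $\langle u,w\rangle\ge0$. Put $z=u+w$ and $t=1+\langle u,w\rangle\ge1$. Then
$$\langle z,u\rangle=\langle z,w\rangle=t,\qquad\norm z^2=2t.$$
Since $t/\norm z\ge1/\sqrt2>\sin\varepsilon$, the line $[z]$ lies in $\cU^-(T,\varepsilon)$, and hence so does $[Tz]$. Therefore
$$t\norm T=\frac{\langle Tz,Tw\rangle}{\norm T}\le\norm{Tz}\le\frac{|\langle Tz,u\rangle|}{\sin\varepsilon}=\frac{t\mu}{\sin\varepsilon},$$
that is, $\mu\ge\sin(\varepsilon)\norm T$. Finally,
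\[\norm{Tx}\ge|\langle Tx,u\rangle|=\mu|\langle x,u\rangle|\ge\sin^2(\varepsilon)\norm T\norm x.\qedhere\]
\end{proof}

\subsection{Representations attached to the roots}

Separation in $G$ is defined through the following standard objects (see \cite[Chapter 6]{BQ}), which we fix as in \cite{LL}. For each $\alpha\in\Theta$ there is a proximal irreducible representation $\tau_\alpha:G\to GL(V_\alpha)$ whose highest weight $\chi_\alpha$ is a positive multiple of the fundamental weight of $\alpha$. The space $V_\alpha$ has an inner product for which
\begin{equation}
\label{eq:norm}
\chi_\alpha(\kappa(g))=\log\norm{\tau_\alpha(g)}\qquad\text{for all }g\in G.
\end{equation}
The orbit of the highest weight line gives an equivariant map $\iota^\alpha:\mathcal F_\Theta\to\PP(V_\alpha)$ on the flag manifold $\mathcal F_\Theta=G/P_\Theta$. The $\chi_\alpha$ form a basis of $\mathfrak a_\Theta^*$, and we write
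$$\varphi=\sum_{\alpha\in\Theta}c_\alpha\chi_\alpha,\qquad\norm\varphi_1=\sum_{\alpha\in\Theta}|c_\alpha|.$$

\section{Markov structures and growth rates}
\label{sec:markov}

The goal of this section is to read the approximating exponent as a growth rate on $\Gamma$. The argument is a routine one for finite automata; see \cite{Cal} for background.

\subsection{Paths and weights}

Consider a finite directed graph in which each edge $e$ has a label $g_e\in S$. A path $p=(e_1,\dots,e_k)$ spells the word $(g_{e_1},\dots,g_{e_k})$, and its \emph{value} is $\gamma_p=g_{e_1}\cdots g_{e_k}\in\Gamma$.

\begin{defi}
\label{def:markov}
Such a graph $\cG$, with a base vertex $*$, is a \emph{strong Markov structure} if every vertex can be reached from $*$, and $p\mapsto\gamma_p$ is a bijection from the paths starting at $*$ onto $\Gamma$ such that $|\gamma_p|$ is the number of edges of $p$.
\end{defi}

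In \cite{LL}, the labels $\pi(e)$ are multiplied from right to left, and it is their inverses that act on flags and enter the potential. Setting $g_e=\pi(e)^{-1}$ turns those conventions into ours.

Let $N$ be the number of vertices of $\cG$. The weight $\ell_\rho(p)$ of a path is the weight of its word. For $\gamma\in\Gamma$, we let $\bar\ell_\rho(\gamma)$ be the weight of the path from $*$ with value $\gamma$. Thus
\begin{equation}
\label{eq:word}
\ell_\rho^{\min}|\gamma|\le\bar\ell_\rho(\gamma)\le\ell_\rho^{\max}|\gamma|.
\end{equation}

\subsection{The approximating exponent as a growth rate}

Suppose that $X$ is infinite and that $f\ge0$ has finite sublevel sets. Then $\gr(X,f)$ is the abscissa of convergence of $\sum_xe^{-sf(x)}$, and it is unchanged by removing finitely many points. If $\Phi:X\to X'$ has fibers of bounded size, and $a>0$ and $b$ are constants, the definition gives
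\begin{equation}
\label{eq:compare}
f'\circ\Phi\le af+b\quad\Longrightarrow\quad\gr(X,f)\le a\gr(X',f').
\end{equation}

\begin{lemma}
\label{lem:growth}
If $\ell_\rho^{\min}>0$, then $h^\kappa_\rho(\varphi)=\gr(\Gamma,\bar\ell_\rho)$.
\end{lemma}

\begin{proof}
Let $W=\bigcup_kW_k$, and identify $\Gamma$ with the set of words spelled from $*$. A word of $W$ becomes a word spelled from $*$ after adding a suitable prefix of fewer than $N$ letters. Conversely, take a path from $*$ with more than $2N$ edges. Its first $N$ edges contain a cycle, and so do its last $N$ edges. Deleting these $2N$ edges therefore leaves a piece of a bi-infinite path, which spells a word of $W$. Both operations have fibers of bounded size and change weights by a bounded amount, so $\gr(W,\ell_\rho)=\gr(\Gamma,\bar\ell_\rho)$ by \eqref{eq:compare}.

For $t\ge0$ we have $-t\ell_\rho^{\max}\le P(s+t)-P(s)\le-t\ell_\rho^{\min}$. Hence $P$ is continuous and strictly decreasing, with a unique zero $h^\kappa_\rho(\varphi)$. By the root test, $\sum_{w\in W}e^{-s\ell_\rho(w)}$ converges if $P(s)<0$ and diverges if $P(s)>0$. So $\gr(W,\ell_\rho)=h^\kappa_\rho(\varphi)$.
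\end{proof}

Since $\Gamma$ is non-elementary, $h_S=\gr(\Gamma,|\cdot|)$ is positive and finite. The lemma and \eqref{eq:word} give
\begin{equation}
\label{eq:crude}
h_S/\ell_\rho^{\max}\le h^\kappa_\rho(\varphi)\le h_S/\ell_\rho^{\min}.
\end{equation}

\section{From separation to asymptotics}
\label{sec:proof}

In this section we compare $F_\rho$ with $\bar\ell_\rho$ and deduce the main theorem. We begin with the separation condition.

\begin{defi}[\cite{LL}]
\label{def:strong}
A representation $\rho$ is \emph{$\varepsilon$-strongly separated} with respect to $\Theta$ and $\cG$ if $\tau_\alpha(\rho(g))$ is $\varepsilon$-separated for all $g\in S$ and $\alpha\in\Theta$, and there are non-empty sets $M_v\subset\mathcal F_\Theta$, one for each vertex, such that
$$\rho(g_e)M_{v'}\subset M_v\qquad\text{and}\qquad\iota^\alpha(M_{v'})\subset\cU^-\bigl(\tau_\alpha(\rho(g_e)),\varepsilon\bigr)$$
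for every edge $e$ from $v$ to $v'$ and every $\alpha\in\Theta$.
\end{defi}

Definition 4.1 of \cite{LL} asks in addition that the $M_v$ be open multicones, and that $M_v$ contain the closure of $\rho(g_e)M_{v'}$. We make no use of these requirements.

\subsection{Estimates for one representation}

\begin{prop}
\label{prop:key}
Let $\rho$ be $\varepsilon$-strongly separated with $\ell_\rho^{\min}>0$, and suppose that
$$\delta:=\frac{2\norm\varphi_1(-\log\sin\varepsilon)}{\ell_\rho^{\min}}<1.$$
Then, for every path $p$ of $\cG$ and every $\gamma\in\Gamma$,
\begin{gather}
(1-\delta)\,\ell_\rho(p)\le F_\rho(\gamma_p)\le(1+\delta)\,\ell_\rho(p),\label{eq:cartan}\\
\frac{h^\kappa_\rho(\varphi)}{1+\delta}\le h_\rho(\varphi)\le\frac{h^\kappa_\rho(\varphi)}{1-\delta},\label{eq:exponent}\\
(1-\delta)\,\ell_\rho^{\min}|\gamma|_\infty\le L_\rho(\gamma)\le(1+\delta)\,\ell_\rho^{\max}|\gamma|_\infty.\label{eq:jordan}
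\end{gather}
\end{prop}

\begin{proof}
Let $p$ have vertices $v_0,\dots,v_k$ and labels $g_1,\dots,g_k$. Pick any flag $x_k\in M_{v_k}$ and set $x_{i-1}=\rho(g_i)x_i$, so that $x_i\in M_{v_i}$ for all $i$. Fix $\alpha\in\Theta$ and write $T_i=\tau_\alpha(\rho(g_i))$. The map $T_i$ carries the line $\iota^\alpha(x_i)\in\cU^-(T_i,\varepsilon)$ to the line $\iota^\alpha(x_{i-1})$, and by Lemma \ref{lem:stretch} it stretches it by at least $\sin^2(\varepsilon)\norm{T_i}$. Hence
$$(\sin\varepsilon)^{2k}\prod_{i=1}^k\norm{T_i}\le\norm{T_1\cdots T_k}\le\prod_{i=1}^k\norm{T_i}.$$
By \eqref{eq:norm}, this says that
$$0\le\sum_{i=1}^k\chi_\alpha(\kappa(\rho(g_i)))-\chi_\alpha(\kappa(\rho(\gamma_p)))\le2k(-\log\sin\varepsilon).$$
Multiplying the middle term by $c_\alpha$ and summing over $\alpha$, we obtain
$$|\ell_\rho(p)-F_\rho(\gamma_p)|\le2k\norm\varphi_1(-\log\sin\varepsilon)=\delta k\ell_\rho^{\min}\le\delta\,\ell_\rho(p),$$
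which is \eqref{eq:cartan}.

For paths starting at $*$, this reads $(1-\delta)\bar\ell_\rho\le F_\rho\le(1+\delta)\bar\ell_\rho$ on all of $\Gamma$. Taking growth rates and using Lemma \ref{lem:growth} gives \eqref{eq:exponent}. Evaluating at $\gamma^j$, using \eqref{eq:word}, dividing by $j$ and letting $j\to\infty$ gives \eqref{eq:jordan}.
\end{proof}

\begin{rmk}
By \eqref{eq:cartan}, $\rho$ is injective, so counting in $\Gamma$ or in $\rho(\Gamma)$ is the same. The coefficients $c_\alpha$ may have either sign. When they are all non-negative, the proof allows $1$ in place of $1+\delta$, and \eqref{eq:exponent} becomes the second estimate of \cite[Proposition 4.6]{LL}, with the same constant.
\end{rmk}

\subsection{Diverging sequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We replace the subscript $\rho_n$ by $n$ and omit $\varphi$. By hypothesis, Proposition \ref{prop:key} applies to $\rho_n$ for large $n$, with $\delta_n\to0$. Since $h^\kappa_n>0$ by \eqref{eq:crude}, the estimate \eqref{eq:exponent} gives $h_n/h_n^\kappa\to1$.

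Now suppose that the distances are defined, and fix $n$. The Anosov condition bounds $\norm{\kappa(\rho_n(\gamma))}$ below by $A|\gamma|-B$ with $A>0$, and the triangle inequality bounds it above by $A'|\gamma|$. Passing to powers, we see that $\norm{\lambda(\rho_n(\gamma))}$ is comparable to $|\gamma|_\infty$. By compactness, $\varphi$ is comparable to the norm on the limit cone. So there is $K_n\ge1$ with
$$K_n^{-1}|\gamma|_\infty\le h_nL_n(\gamma)\le K_n|\gamma|_\infty\qquad\text{for all }\gamma\in\Gamma.$$
In particular each of the distances is finite, and it suffices to bound them for large $n$. Once $\delta_n\le1/2$, multiplying \eqref{eq:exponent} by \eqref{eq:jordan} yields
$$\tfrac13\,h^\kappa_n\ell_n^{\min}|\gamma|_\infty\le h_nL_n(\gamma)\le3\,h^\kappa_n\ell_n^{\max}|\gamma|_\infty.$$
Consequently
$$d^\varphi_{Th}(\rho_n,\rho_0)\le\log\frac{3K_0}{h^\kappa_n\ell_n^{\min}},\qquad d^\varphi_{Th}(\rho_0,\rho_n)\le\log\bigl(3K_0\,h^\kappa_n\ell_n^{\max}\bigr),$$
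which proves both items. The last assertion follows from \eqref{eq:crude}.
\end{proof}

\appendix
\section{Counting conjugacy classes}
\label{app:classes}

Let $[\Gamma]$ be the set of conjugacy classes of $\Gamma$. The introduction of \cite{LL} defines the critical exponent as $\gr([\Gamma],L_\rho)$, and its equality with $\gr(\Gamma,F_\rho)$ is quoted there from \cite{GMT}. A reader who accepts this equality can skip the appendix. Here we check directly that \eqref{eq:exponent}, and with it the proof of Theorem \ref{thm:main}, holds for that definition as well.

We use two textbook facts about hyperbolic groups. There is an integer $D$, depending only on $(\Gamma,S)$, with the following properties.
\begin{itemize}
\item[(H1)] If all subpaths of length at most $D$ of a path in the Cayley graph are geodesic, then each of its vertices is within $D$ of a vertex of any geodesic with the same endpoints \cite[Theorem III.H.1.13]{BH}.
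\item[(H2)] If two words of length greater than $D$ represent conjugate elements, and all their cyclic permutations are geodesic, then they have cyclic permutations that are conjugate in $\Gamma$ by an element of length at most $D$ \cite[Lemma III.$\Gamma$.2.9]{BH}.
\end{itemize}

\begin{prop}
Under the hypotheses of Proposition \ref{prop:key},
$$\frac{h^\kappa_\rho(\varphi)}{1+\delta}\le\gr([\Gamma],L_\rho)\le\frac{h^\kappa_\rho(\varphi)}{1-\delta}.$$
\end{prop}

\begin{proof}
\textbf{Lower bound.} Let $\mathcal C$ be the set of closed paths of $\cG$, including the trivial ones. Every path consists of at most $N$ closed paths joined by single edges: follow it until its last visit to its initial vertex, cross the next edge, and repeat. So, for $s>0$, the series $\sum_{\Gamma}e^{-s\bar\ell_\rho}$ converges whenever $\sum_{\mathcal C}e^{-s\ell_\rho}$ does. By Lemma \ref{lem:growth}, $\gr(\mathcal C,\ell_\rho)\ge h^\kappa_\rho(\varphi)$.

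Every path is a final segment of a path from $*$. It therefore spells a geodesic word, and it is determined by its initial vertex and its value. Let $p\in\mathcal C$ have $k>D$ edges. Its iterates are paths, so $|\gamma_p|_\infty=k$, and $L_\rho(\gamma_p)\le(1+\delta)\ell_\rho(p)$ by \eqref{eq:cartan}. If $q\in\mathcal C$ and $\gamma_q$ is conjugate to $\gamma_p$, then $q$ also has $k$ edges. By (H2), some rotation of $q$ has its value in a set of $O(k)$ elements determined by $p$, so there are $O(k^2)$ such $q$. As $k\le\ell_\rho(p)/\ell_\rho^{\min}$, we get
$$\#\{p\in\mathcal C:\ell_\rho(p)\le t\}\le O(t^2)\cdot\#\{[\gamma]:L_\rho(\gamma)\le(1+\delta)t\}+O(1),$$
and the lower bound follows.

\textbf{Upper bound.} Choose a shortest element $\gamma$ in each conjugacy class, and discard the finitely many classes with $|\gamma|\le4D$. By minimality, all cyclic permutations of a geodesic word for $\gamma$ are geodesic, so (H1) applies to the powers of this word. Applied to the vertex $\gamma^j$ of the $(j+1)$-st power, it gives
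$$|\gamma^{j+1}|\ge|\gamma^j|+|\gamma|-2D.$$
Now let $p$ be the path from $*$ with value $\gamma^k$. By (H1) again, the geodesic spelled by $p$ has vertices $y_j=\gamma^ja_j$ with $|a_j|\le D$, for $0\le j\le k$. They appear in order, because $|y_{j+1}|-|y_j|\ge|\gamma|-4D>0$. They thus cut out $k$ consecutive subpaths of $p$, with values $a_j^{-1}\gamma a_{j+1}$. If $k$ is large, \eqref{eq:cartan} shows that the lightest of these has weight at most
$$\frac{\ell_\rho(p)}{k}\le\frac{F_\rho(\gamma^k)}{k(1-\delta)}\le\frac{L_\rho(\gamma)}{1-\delta}+1.$$
Extend this subpath backwards to $*$ by fewer than $N$ edges, and let $\Phi([\gamma])\in\Gamma$ be the value of the result. Then $\Phi([\gamma])=a\gamma a'$ with $|a|,|a'|\le N+D$, so $\Phi$ has fibers of bounded size. Moreover
$$\bar\ell_\rho(\Phi([\gamma]))\le\frac{L_\rho(\gamma)}{1-\delta}+1+N\ell_\rho^{\max}.$$
We conclude by \eqref{eq:compare} and Lemma \ref{lem:growth}.
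\end{proof}

\end{document}
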